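# Unrestricted Mean-Field Phases of the Doped Extended Hubbard Model at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice Hubbard model with antiferromagnetic exchange $J$ is studied in Hartree-Fock-Bogoliubov theory, with all direct and exchange terms kept and no restriction on the unit cell or spin structure. For any ratio $U/J$, any fixed doping and sufficiently weak coupling, we determine all minimizers at every temperature, including zero. They are translation invariant, and are either normal or singlet superconductors of $d$, $s$ or $s\pm id$ type. Spirals, stripes, flux states, pair-density waves and phase separation are excluded. For $U\ge3J$ the ground state is a $d$-wave superconductor. For $|U|<3J$ it changes from $d$-wave to $s$-wave at an explicit doping, passing through an $s\pm id$ phase. The main step is a bound on the particle-hole response of an arbitrarily inhomogeneous superconductor.

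## I. Introduction

Mean-field phase diagrams of Hubbard-type models are usually found by minimizing over a chosen family of states. Eriksson, Einarsson and Östlund [1] used a large family for the model with Heisenberg exchange: all states with a two-site cell, together with their spiral twists. Their analytical result identifies the best two-site state in two wedges of the $(U,J)$ plane, at half filling and zero temperature. Their picture of the doped system, where $d$-wave superconductivity competes with spirals and phase separation, is numerical. It cannot exclude states with larger cells.

In this paper we solve the doped problem at weak coupling, without any ansatz. Small coupling alone does not make this easy. The condensation energy is exponentially small, and the phase of the condensate can be twisted at arbitrarily low cost. The pairing term therefore uses up the whole of the usual entropy inequality, and what is left bounds the particle-hole susceptibility only by the inverse coupling. This is just too weak to exclude magnetic or charge order. We improve the bound to the logarithm of the inverse coupling.

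Section II defines the model and reviews earlier work. Section III gives the free energy of a general state. The lemmas and the main theorem are in Sec. IV, the phase diagrams in Sec. V, and a discussion in Sec. VI. The appendices contain the proofs of the lemmas.

## II. Background

We set the hopping to one and consider

$$H=-\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})-\mu\hat N+\lambda\Big[U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)+J\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y\Big].\tag1$$

Here $J>0$ and $U\in\mathbb R$ are fixed, and $\lambda>0$ is small. By particle-hole symmetry it suffices to take $-4<\mu<0$.

Put $\omega=\cos k_1+\cos k_2$, $\eta=\cos k_1-\cos k_2$ and $\varepsilon=-2\omega$. On the Fermi curve $\varepsilon=\mu$, let $d\nu$ be arc length divided by $(2\pi)^2|\nabla\varepsilon|$, with total mass $\rho$. The singlet couplings are

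$$e_d=\frac{3J}8\int\eta^2d\nu,\qquad e_s=\Big(\frac{3J\mu^2}{32}-\frac U2\Big)\rho,\qquad e_*=\max(e_s,e_d)>0.\tag2$$

For uniform states, the competition between these channels is well known [2], as is the appearance of $s+id$ pairing between them [3]. The reduction of weak-coupling BCS theory to the Fermi surface was made rigorous in Ref. [4].

Much less has been proved about unrestricted minimization. Bach, Lieb and Solovej [5] treated the pure Hubbard model, for attraction and for repulsion at half filling. For the continuum BCS functional, which omits direct and exchange terms, translation invariance is known for potentials with nonpositive Fourier transform [6]. Deuchert, Geisinger, Hainzl and Loss [7] proved it for radial potentials in an interval below the critical temperature, by a method that requires a rotation-invariant gap modulus. Bräunlich, Hainzl and Seiringer [8] kept the direct and exchange terms but assumed translation invariance. We know of no earlier proof that a nodal $d$-wave state is the global Hartree-Fock-Bogoliubov minimizer of a doped system.

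We borrow three ideas. Lemma 2 is a form of the relative-entropy inequality of Frank, Hainzl, Seiringer and Solovej [9], which is also the tool of Ref. [7]. The separation of a slowly varying order parameter in Lemma 3 is modeled on Ref. [9]. The use of the Pauli principle in Lemma 5 is in the spirit of the positive-density Lieb-Thirring inequality [10].

## III. Writing the free energy of an arbitrary periodic state

A quasi-free state is given by $\gamma(x\sigma,y\sigma')=\langle c^\dagger_{y\sigma'}c_{x\sigma}\rangle$ and $\alpha(x\sigma,y\sigma')=\langle c_{y\sigma'}c_{x\sigma}\rangle$, subject to

$$0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1,\qquad\alpha^T=-\alpha .$$

We allow any state on $\mathbb Z^2$ with any period $L$. No constant below depends on $L$.

Let $\langle\cdot\rangle_x$ be the average over a cell, $\tau(X)=\langle\operatorname{tr}X(x,x)\rangle_x$, and $\|X\|_2^2=\tau(XX^*)$. An integral without a measure is the normalized Brillouin-zone integral. A periodic operator has the expansion

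$$X(x,y)=\sum_q\int e^{iq\cdot(x+y)/2+ik\cdot(x-y)}X_q(k),\qquad q\in\tfrac{2\pi}L\mathbb Z^2\cap(-\pi,\pi]^2,$$

and $\|X\|_2^2=\sum_q\int|X_q|^2$. A function $f(k)$ acts on $X_q$ as $f_+=f(k+q/2)$ from the left and as $f_-=f(k-q/2)$ from the right.

The interaction sees only the local norm $\|X\|_{\rm loc}^2=\sum_{|r|\le1}\langle|X(x+r,x)|^2\rangle_x$. If $X_q$ is supported in $\Omega_q$, the Cauchy-Schwarz inequality gives, for any positive weights $v_q$,

$$\|X\|_{\rm loc}^2\le5\Big(\sup_q\int_{\Omega_q}\frac1{v_q}\Big)\sum_q\int v_q|X_q|^2.\tag3$$

Write $\gamma=g+\mathbf g\cdot\boldsymbol\sigma$ and $\alpha=A\,i\sigma_2$, with $A=a+\mathbf b\cdot\boldsymbol\sigma$. The singlet amplitude $a$ is symmetric, so $a_q(k)$ is even in $k$. Let $n_x$ and $\mathbf m_x$ be the mean density and spin. By Wick's theorem, the free energy per site is

$$F(\Gamma)=\tau\big((\varepsilon-\mu)\gamma\big)+\lambda\mathcal B(\gamma)+\lambda\mathcal P(A)-\tfrac T2\,\tau\, s\big(\Gamma(1-\Gamma)\big).\tag4$$

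Here $s(x(1-x))=-x\log x-(1-x)\log(1-x)$, and

$$\mathcal B=\Big\langle U\big[\tfrac14(n_x-1)^2-|\mathbf m_x|^2\big]+J\sum_y\big[\mathbf m_x\cdot\mathbf m_y-\tfrac32|g(x,y)|^2+\tfrac12|\mathbf g(x,y)|^2\big]\Big\rangle_x,$$

$$\mathcal P=\Big\langle U|a(x,x)|^2+J\sum_y\big[-\tfrac32|a(x,y)|^2+\tfrac12|\mathbf b(x,y)|^2\big]\Big\rangle_x,$$

where $y$ runs over $x+(1,0)$ and $x+(0,1)$. The triplet part of $\mathcal P$ is nonnegative. The singlet part equals $-2\sum_q\langle a_q,Va_q\rangle$, with

$$V=\frac{3J}8\big(|\omega\rangle\langle\omega|+|\eta\rangle\langle\eta|\big)-\frac U2|1\rangle\langle1|.$$

## IV. Solving for the state of lowest free energy

Fix $\mu_0\in(-4,0)$. In the lemmas, $\lambda$ and $|\mu-\mu_0|$ are sufficiently small, and $o(1)$ refers to this limit. The constants $c,C>0$ depend only on $U,J,\mu_0$. Let $I\subset\{s,d\}$ be the set of channels with $e_i(\mu_0)=e_*(\mu_0)$.

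### A. Self-consistent equations

Our candidate is built from

$$\xi=-2t'\omega-\mu',\qquad\Delta=\Delta_s\phi_s+i\Delta_d\phi_d,\qquad\phi_s=1+w\xi,\qquad\phi_d=\eta,$$

with $\Delta_s,\Delta_d\ge0$ and $w$ real. Put $E=(\xi^2+|\Delta|^2)^{1/2}$ and $K=E\coth(E/2T)$, with $K=E$ at $T=0$. The uniform singlet state $\Gamma_0$ is defined by

$$\gamma_0=\frac12-\frac{\xi}{2K},\qquad a_0=\frac{\Delta}{2K}.$$

The self-consistent equations are

$$t'=1+\frac{3\lambda J}8\int\omega\gamma_0,\qquad\mu'=\mu-\lambda U\int(\gamma_0-\tfrac12),\qquad\Delta=\lambda V(\Delta/K).\tag5$$

Let $\mathcal S=\operatorname{span}(1,\omega,\eta)$, with the $L^2$ norm $\|f\|$, and let $\mathcal S_0=\operatorname{span}(\phi_i:i\in I)$. The map $f\mapsto\lambda V(f/K)$ on $\mathcal S$ is self-adjoint for the inner product defined by $G(f)=\int|f|^2/K$.

**Lemma 1.** *Fix a sufficiently small $r_0>0$. For $T\ge e^{-r_0/\lambda}$, Eqs. (5) have a solution with $\Delta=0$. For $T<e^{-r_0/\lambda}$ they have a solution with the following properties, where*

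$$\delta=(T^2+\Delta_s^2+\Delta_d^2)^{1/2},\qquad\ell=\log(1/\delta).$$

*(a) $r_0\le\lambda\ell\le C$, $|w|\le C$, and $\Delta_i=0$ for $i\notin I$.*

*(b) For $i\in I$, $\lambda V(\phi_i/K)=\Lambda_i\phi_i$ with $\Lambda_i=2\lambda\ell e_i+O(\lambda)\le1$. If $\Delta_i\ne0$, then $\Lambda_i=1$.*

*(c) On the $G$-orthogonal complement of $\mathcal S_0$, the eigenvalues are at most $1-\kappa_0$, for a constant $\kappa_0\in(0,\frac12]$.*

### B. An alternative form of the free energy

For any state, define

$$Q=\gamma-\gamma_0,\qquad R=\gamma(1-\gamma)-AA^*.$$

Then $0\le R\le\frac14$, because $R$ is a diagonal block of $\Gamma(1-\Gamma)$. Its value in $\Gamma_0$ is $R_0=1/[4\cosh^2(E/2T)]$, which vanishes at $T=0$. Put

$$\Pi=\tau(KAA^*)+\lambda\mathcal P(A),\qquad\mathcal R=\tau\big[K(R-R_0)-Ts(R)+Ts(R_0)\big],$$

$$D=\|K^{1/2}Q\|_2^2+\mathcal R+\Pi.$$

**Lemma 2.** *We have $\mathcal R\ge c\|K^{1/2}(R-R_0)\|_2^2$ and*

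$$F(\Gamma)-F(\Gamma_0)\ge D-C\lambda\|Q\|_{\rm loc}^2.\tag6$$

In the next three lemmas $T<e^{-r_0/\lambda}$. A periodic function $\psi(x)=\sum_q\hat\psi(q)e^{iq\cdot x}$ acts by multiplication.

**Lemma 3.** *There is a periodic function $\psi=(\psi_s,\psi_d)$, with $\psi_i=0$ for $i\notin I$, such that $A=K^{-1}\sum_i\phi_i\psi_i+A'$ and*

$$\|K^{1/2}A'\|_2^2+\sum_q\frac{|q|^2}{(\delta+|q|)^2}|\hat\psi(q)|^2\le C\,\Pi.$$

In particular, all three terms of $D$ are nonnegative.

### C. Bounding the direct and exchange terms

Equation (3) gives $\|Q\|^2_{\rm loc}\le C\ell D$. This does not suffice in Eq. (6), since $\lambda\ell$ is of order one. To do better, we first show that $AA^*$, which is insensitive to the local phase, stays close to its uniform value.

**Lemma 4.** *There is a periodic function $\tilde\psi$ with $|\tilde\psi|\le C\delta$ such that $\tilde A=K^{-1}\sum_i\phi_i\tilde\psi_i$ satisfies*

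$$\|K^{1/2}(A-\tilde A)\|_2^2\le C\ell D,\qquad\tilde A\tilde A^*-|a_0|^2=K^{-1}WK^{-1},\qquad\sum_q\sup_k|W_q(k)|^2\le C\delta^2D.$$

**Lemma 5.** *Every periodic state satisfies $\|Q\|_{\rm loc}^2\le C(\log\ell)\,D$.*

**Theorem 1.** *Let $J>0$ and $U\in\mathbb R$, and let $\mathcal M\subset(-4,0)$ be compact. There are $\lambda_0,c,C>0$ such that the following holds for all $0<\lambda\le\lambda_0$, $\mu\in\mathcal M$ and $T\ge0$.*

*(i) Every quasi-free state, of any period, satisfies*
$$F(\Gamma)-F(\Gamma_0)\ge\tfrac12D\ge0.$$
*The minimizers are exactly the uniform states obtained from $\Gamma_0$ by replacing $\Delta$ with $e^{i\varphi}\Delta$ or $e^{i\varphi}\bar\Delta$, for a constant $\varphi$.*

*(ii) Let $\delta_*=\exp[-1/(2\lambda e_*)]$. If $T\ge C\delta_*$, then $\Delta=0$. If $T\le c\delta_*$, then $c\delta_*\le\Delta_s+\Delta_d\le C\delta_*$.*

*(iii) If $e_i<e_*-C\lambda$, then $\Delta_i=0$.*

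*Proof.* By compactness it suffices to work near one $\mu_0$.

Suppose first that $T\ge e^{-r_0/\lambda}$. Since $K\ge\max(|\xi|,2T)$, we have $\lambda\int1/K\le C(\lambda+r_0)$, with $C$ independent of $r_0$. For small $r_0$, Eq. (3) gives $\Pi\ge\frac12\tau(KAA^*)$ and bounds the last term of Eq. (6) by $D/2$. Also, $D=0$ forces $Q=A=0$. This proves (i) in this range.

At lower temperatures, the inequality follows from Lemmas 2 and 5, because $\lambda\log\ell\to0$. If $D=0$, then $\gamma=\gamma_0$ and $R=R_0$, and Lemma 3 gives $A=(z_s\phi_s+z_d\eta)/K$ with constant $z_i$. Hence $|z_s\phi_s+z_d\eta|^2=|\Delta|^2/4$. The functions $\phi_s^2$, $\eta^2$ and $\phi_s\eta$ are linearly independent, so $|z_i|=\Delta_i/2$ and $\operatorname{Re}z_s\bar z_d=0$. These are the listed states. They are degenerate by gauge invariance and complex conjugation.

By Lemma 1(b), $2\lambda\ell e_*\le1+O(\lambda)$, so $\delta\ge c\delta_*$. If $\Delta_i\neq0$, then also $2\lambda\ell e_i=1+O(\lambda)$. This gives $e_i\ge e_*-C\lambda$ and $\delta\le C\delta_*$. Parts (ii) and (iii) follow after adjusting the constants. Q.E.D.

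## V. Phase diagrams

### A. Pairing symmetry

Put $m=|\mu|/2$ and $\kappa=(2-m)/(2+m)$, and define

$$\Phi(m)=(2-m)^2\,\frac{\int_0^\pi\cos^2u\,(1-\kappa^2\cos^2u)^{-1/2}du}{\int_0^\pi(1-\kappa^2\cos^2u)^{-1/2}du}-m^2 .$$

**Corollary 1.** *Under the assumptions of Theorem 1, and for $\lambda$ small enough, the superconducting minimizers are as follows.*

*(a) For $U\ge3J$ they are pure $d$-wave. For $U\le-3J$ they are pure $s$-wave.*

*(b) For $|U|<3J$, let $\mu_c\in(0,4)$ be the unique solution of $\Phi(\mu_c/2)=-4U/(3J)$. They are pure $d$-wave for $|\mu|<\mu_c-C\lambda$, and pure $s$-wave for $|\mu|>\mu_c+C\lambda$.*

*(c) Let $|U|<3J$ and let $-\mu_c$ be interior to $\mathcal M$. At $T=0$, the minimizers are of $s\pm id$ type on a nonempty open set of $\mu$ in the remaining window.*

*Proof.* On the Fermi curve $\omega=m$. Using $\cos k_1$ and $\cos k_2$ as variables shows that

$$d\nu\propto\big[((2-m)^2-\eta^2)((2+m)^2-\eta^2)\big]^{-1/2}d\eta.$$

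The substitution $\eta=(2-m)\cos u$ then gives

$$e_d-e_s=\frac{3J\rho}8\Big(\Phi(m)+\frac{4U}{3J}\Big).$$

The ratio of integrals in $\Phi$ increases with $\kappa$, since its derivative is the covariance of two increasing functions of $\cos^2u$. Thus $\Phi+m^2$ is decreasing in $m$. Moreover, $\Phi$ runs from $4$ to $-4$ on $(0,2)$. Parts (a) and (b) now follow from Theorem 1(iii).

For (c), fix $\lambda$. The parameters of $\Gamma_0$ are bounded, and a limit of minimizers at $\mu_n\to\mu$ is a minimizer at $\mu$. The sets of $\mu$ where $a_0$ is even, respectively odd, under $k_1\leftrightarrow k_2$ are therefore closed. They are disjoint because $a_0\ne0$, and each contains one end of a slightly enlarged window. So they cannot cover the window, and on their complement $\Delta_s\Delta_d\neq0$. Q.E.D.

### B. Fixed density and finite samples

All minimizers at given $(\mu,T)$ have the same density. By the limiting argument just used, this density is continuous in $\mu$, so there is no phase separation. At $T=0$ it tends to the free density as $\lambda\to0$. Hence every density in $(0,1)$, and by symmetry in $(1,2)$, is attained for small $\lambda$. The state $\Gamma_0$ is then also the ground state at that fixed density.

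Periodicity is only a convenience. Any quasi-free state on an $L\times L$ box can be repeated periodically, which changes its free energy per site by $O(1/L)$. Conversely, restricting $\Gamma_0$ to the box changes its energy per site by $O(1/L)$ and, by concavity, does not lower its entropy per site. The minimum in the box is therefore $F(\Gamma_0)+O(1/L)$, and every minimizer in the box has $D=O(1/L)$. Thus incommensurate and disordered states cannot lower the free energy per site either.

## VI. Discussion

At fixed doping and weak coupling, the competition described in Ref. [1] is decided in favor of uniform superconductivity. This holds however large $U/J$ is, and against all quasi-free competitors. Corollary 1(c) also shows that an $s\pm id$ phase occurs for $0<U<3J$. The computations of Ref. [1] found it only for negative $U$, but they were made at moderate coupling.

The proof uses little about $\mathcal B$ beyond its locality and symmetry. For example, a nearest-neighbor repulsion $\lambda V_1(n_x-1)(n_y-1)$ with $0\le V_1<3J/4$ can be added. It replaces $J$ by $J-4V_1/3$ in $V$, keeps the triplet term nonnegative, and shifts $t'$ and $\mu'$ by $O(\lambda)$.

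The result concerns mean-field theory, not the exact ground state of Eq. (1). We have not computed $\lambda_0$, and it depends on the distance from half filling and from the band edge. The transition to the antiferromagnet, and the spirals found in Ref. [1] at $U=5$, lie outside the range of the theorem.

## Appendix A: Integrals near the Fermi curve

Here $|t'-1|+|\mu'-\mu|\le C\lambda$, $|w|\le C$ and $r_0\le\lambda\ell\le C$. Equations (5) are not assumed. Near the Fermi curve we use $\xi$ and the polar angle $\vartheta$ as coordinates. There $|\eta|$ is comparable to $|\cos2\vartheta|$, and $\phi_s\ge\frac12$. The set $\{|\xi|\le u\}$ has measure at most $Cu$.

From $\max(E,2T)\le K\le E+2T$ we get

$$|\xi|\le K\le|\xi|+C\delta,\qquad K\ge c(|\xi|+\delta|\eta|).$$

The strip $|\xi|\le\delta$ thus contributes $O(1)$ to $\int1/K$. Outside it, $1/K=1/|\xi|+O(\delta/\xi^2)$. For $f\in\mathcal S$ it follows that

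$$G(f)=2\ell\int|f|^2d\nu+O(\|f\|^2),\qquad\int_{|\xi|\le\ell\delta}\frac1K\le C\log\ell.\tag{A1}$$

The same bounds and dominated convergence show that $G$ is continuous in the parameters.

We also need the absence of nesting. There is an integer $n$ such that, for $q\neq0$,

$$\big|\{k:|\xi_+|\le u,\ |\xi_-|\le u\}\big|\le Cu\,(u/|q|)^{1/n}.\tag{A2}$$

To prove this, let $k(\vartheta)$ parametrize the curve $\xi=0$, and consider $\xi(k(\vartheta)+q)/|q|$. Including the limits $\hat q\cdot\nabla\xi$ at $|q|=0$, these form a compact family of analytic functions of $\vartheta$.

None of them vanishes identically. At $|q|=0$ this is because the curve is closed. For $q\ne0$, translation by $q$ would otherwise map the curve onto one of its $2\pi\mathbb Z^2$ copies, forcing $q\in2\pi\mathbb Z^2$.

By compactness, at every point some derivative of order at most $n$ has modulus at least $c$. If $|f^{(j)}|\ge c$ on an interval, with $j\ge1$, then $\{|f|\le y\}$ has measure at most $Cy^{1/j}$ there [11]. Apply this on short intervals with $y=Cu/|q|$. Since a point with $|\xi|\le u$ lies within $Cu$ of the curve, Eq. (A2) follows.

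Put $K_q=(K_++K_-)/2$. Where $u/2<\max(|\xi_+|,|\xi_-|)\le u$, we have $K_q\ge u/4$. Summing over dyadic $u$, and using Eq. (A2) for $u\le|q|$, gives

$$\int\frac1{K_q}\le C\log\ell\qquad\text{for }|q|\ge1/\ell.\tag{A3}$$

## Appendix B: Proofs of the lemmas

### Proof of Lemma 1

The first two equations of (5) define a continuous map of the square $|t'-1|,|\mu'-\mu|\le C\lambda$ into itself. At high temperature we set $\Delta=0$ and apply Brouwer's theorem.

At low temperature, write

$$\Delta_s^2=\theta(\delta^2-T^2),\qquad\Delta_d^2=(1-\theta)(\delta^2-T^2),$$

with $0\le\theta\le1$ and $r_0/\lambda\le\ell\le\min\{1/(\lambda e_*),\log(1/T)\}$.

Both $K$ and $V$ are invariant under $k_1\leftrightarrow k_2$. Hence $\eta$ is an eigenvector, and Eq. (A1) gives $\Lambda_d=2\lambda\ell e_d+O(\lambda)$.

On the even subspace use the basis $(1,\xi)$. Let $v_{ij}$ be the coefficients of $V$ in this basis, so that $\rho v_{00}=e_s+O(\lambda)$. Since $|\xi|\le K$, the map $f\mapsto\lambda V(f/K)$ has the matrix

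$$2\lambda\ell\rho\begin{pmatrix}v_{00}&0\\v_{10}&0\end{pmatrix}+O(\lambda).$$

Its eigenvalues are $2\lambda\ell e_s+o(1)$ and $o(1)$. If $s\in I$, the first is simple and equals $\Lambda_s=2\lambda\ell e_s+O(\lambda)$. Its eigenvector is $1+\hat w\xi$, where $\hat w=v_{10}/v_{00}+o(1)$ is continuous in the parameters. In that case we let $w$ range over a unit interval centered at the limiting value of $\hat w$. If $I=\{d\}$ we fix $\theta=w=0$, and if $I=\{s\}$ we fix $\theta=1$.

Let $\Lambda=\max_{i\in I}\Lambda_i$. Extend the map of $(t',\mu')$ to the remaining free parameters by

$$w\mapsto\hat w,\qquad\theta\mapsto\theta+\Lambda_s-\Lambda_d,\qquad\ell\mapsto\ell+1-\Lambda,$$

projecting the last two back onto their intervals. Brouwer's theorem gives a fixed point.

At $\ell=r_0/\lambda$ we have $\Lambda<1$, and at $\ell=1/(\lambda e_*)$ we have $\Lambda>1$. So neither value occurs at the fixed point. Either $\Lambda=1$, or else $\Lambda\le1$ and $\delta=T$, which means $\Delta=0$. The equation for $\theta$ forces $\Lambda_i=\Lambda$ whenever $\Delta_i\ne0$. This proves the gap equation, (a) and (b).

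Finally, $2\lambda\ell e_*\le1+O(\lambda)$. The other eigenvalues are therefore at most $o(1)$ or $e_i/e_*+o(1)$ with $i\notin I$, which proves (c). Q.E.D.

### Proof of Lemma 2

Differentiation gives $s'(X)=2\int_0^1(1-t^2+4Xt^2)^{-1}dt$. Differentiating again and keeping only $t\ge1-X$ gives $-s''(X)\ge1/(8X)$. Also $Ts'(R_0)=K$.

The diagonal blocks of $\Gamma(1-\Gamma)$ are $R$ and $\bar R$. By concavity, the entropy is at most $\tau s(R)$, with equality for $\Gamma_0$.

Expand $\mathcal B$ about $\gamma_0$. By Eq. (5), its linear part changes $\varepsilon-\mu$ into $\xi$. Its quadratic part is bounded by $C\|Q\|_{\rm loc}^2$. Since $\xi=K(1-2\gamma_0)$,

$$\tau(\xi\gamma)=\tau(KQ^2)+\tau(KR)+\tau(KAA^*)-\tau(K\gamma_0^2).$$

The gap equation gives $\Pi=0$ for $\Gamma_0$. Together these facts prove Eq. (6).

There is a positive measure $\pi$ such that $\tau(f(k)h(R))=\int f(k)h(X)\,d\pi(k,X)$ for bounded Borel functions $f,h$. With $Y=R_0(k)$, we have $\mathcal R=\int\beta\,d\pi$, where

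$$\beta=K(X-Y)-Ts(X)+Ts(Y).$$

At $T=0$ this is $KX\ge KX^2$, which proves the claim. For $T>0$, the bound on $s''$ gives

$$\beta\ge\frac T8\Big(X\log\frac XY-X+Y\Big)\ge\frac T8(\sqrt X-\sqrt Y)^2.\tag{B1}$$

Note that $Y\le\min(\frac14,e^{-E/T})$, so $K\le CT\log(1/Y)$. If $X\ge\sqrt Y$, then $X/Y\ge Y^{-1/2}\ge2$, and the first bound in Eq. (B1) yields

$$\beta\ge cKX\qquad(X\ge\sqrt Y).\tag{B2}$$

If $X\le\sqrt Y$, then $(X-Y)^2\le4\sqrt Y(\sqrt X-\sqrt Y)^2$, and $\sqrt Y\log(1/Y)$ is bounded. In both cases $\beta\ge cK(X-Y)^2$. Integrating against $\pi$ proves the claim. Q.E.D.

### Proof of Lemma 3

Since $a_q$ is even,

$$\Pi\ge\|K^{1/2}\mathbf b\cdot\boldsymbol\sigma\|_2^2+2\sum_q\Pi_q,\qquad\Pi_q=\int K_q|a_q|^2-\lambda\langle a_q,Va_q\rangle.$$

We put the triplet part into $A'$. For $|q|\ge1/\ell$, Eq. (A3) gives $\Pi_q\ge\frac12\int K_q|a_q|^2$, and we set $\hat\psi(q)=0$. From now on $|q|<1/\ell$.

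*Step 1: nonzero pair momentum costs energy.* Define

$$\mathcal N_q=\frac1{2K_+}+\frac1{2K_-}-\frac1{K_q}=\frac{(K_+-K_-)^2}{2K_+K_-(K_++K_-)}.$$

Shift the integration variable and expand $|f|^2$ to second order. The linear terms cancel, so for $f\in\mathcal S$,

$$G(f)-\int\frac{|f|^2}{K_q}=\int\mathcal N_q|f|^2+O(q^2\ell\|f\|^2).\tag{B3}$$

We claim that

$$\int\mathcal N_q|f|^2\ge c\,\frac{q^2}{(\delta+|q|)^2}\|f\|^2\qquad(f\in\mathcal S_0).\tag{B4}$$

Take the coordinate axis along which $q$ has its larger component. On a fixed short arc of the Fermi curve around that axis, $|q\cdot\nabla\xi|\ge c|q|$. Restrict $k-q/2$ to the angles of this arc, with $\delta\le|\xi_-|\le2\delta$ and with $\xi_-$ of the same sign as $q\cdot\nabla\xi$. On this set,

$$E_+^2-E_-^2\ge c|q|(\delta+|q|)-C\delta^2|q|,\qquad K_-\le C\delta,\qquad K_+\le C(\delta+|q|).$$

Since $dK/dE\ge c$ for $E\ge T$, we get $K_+-K_-\ge c|q|$. Hence $\mathcal N_q\ge cq^2/[\delta(\delta+|q|)^2]$ there. The integral of $|f|^2$ over the set is at least $c\delta\|f\|^2$, because $\phi_s=1+o(1)$ and $\eta$ is not constant on the arc. This proves Eq. (B4).

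*Step 2: completing squares.* Choose $f\in\mathcal S$ so that $f/K$ and $a_q$ have the same integrals against $\mathcal S$. Let $f_0$ be the $G$-orthogonal projection of $f$ on $\mathcal S_0$. By Lemma 1,

$$\lambda\langle a_q,Va_q\rangle\le(1-\kappa_0)G(f)+\kappa_0G(f_0).$$

For $h=f$ and $h=f_0$ we have $\int\bar h\,a_q=G(h)$. Therefore

$$\int K_q|a_q|^2-G(h)=M(h)+G(h)-\int\frac{|h|^2}{K_q},\qquad M(h)=\int K_q\Big|a_q-\frac h{K_q}\Big|^2.$$

With Eq. (B3), this gives

$$\Pi_q\ge\kappa_0\Big[M(f)+M(f_0)+\int\mathcal N_q|f_0|^2\Big]-Cq^2\ell(\|f\|^2+\|f_0\|^2).$$

Since $K_q\le C$, we have $\|f-f_0\|^2\le C[M(f)+M(f_0)]$. Both $q^2\ell$ and $(\delta+|q|)^2\ell$ are $o(1)$, so Eq. (B4) lets us absorb the error:

$$M(f_0)+\int\mathcal N_q|f_0|^2+\frac{q^2\|f_0\|^2}{(\delta+|q|)^2}\le C\Pi_q.\tag{B5}$$

*Step 3: the remainder.* Define $\hat\psi(q)$ by $f_0=\sum_i\hat\psi_i(q)\phi_i$. The singlet part of $A'_q$ is

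$$a_q-\frac{f_{0+}}{K_+}=\Big(a_q-\frac{f_0}{K_q}\Big)+f_0\Big(\frac1{K_q}-\frac1{K_+}\Big)+\frac{f_0-f_{0+}}{K_+}.$$

With weight $K_+$, the squared norms of the three terms are at most $2M(f_0)$, $2\int\mathcal N_q|f_0|^2$ and $Cq^2\ell\|f_0\|^2$. Summing Eq. (B5) over $q$ proves the lemma. Q.E.D.

### Proof of Lemma 4

The definition of $R$ gives the identity

$$Q-\gamma_0Q-Q\gamma_0=Q^2+(R-R_0)+AA^*-|a_0|^2.\tag{B6}$$

We test it on wave packets near the Fermi curve. Fix a real smooth bump $\chi$ supported in $[-1,1]$. For a real smooth function $\zeta(k)$, put

$$h=\delta^{-1/2}\chi(\xi/\delta)\zeta,\qquad N_\zeta(z)^2=\int|z_s\phi_s+z_d\phi_d|^2h^2\quad(z\in\mathbb C^2).$$

In the limit, $N_\zeta(z)^2$ is proportional to $\int|z_s+z_d\eta|^2\zeta^2d\nu$. Choose three functions $\zeta$ concentrated near points of the curve with distinct values of $\eta$. By the Vandermonde determinant, the three numbers $\operatorname{Re}z_i\bar z_j$ are then linear combinations of the three $N_\zeta(z)^2$, with bounded coefficients. In particular $|z|\le C\sum_\zeta N_\zeta(z)$.

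Let $p=Kh/\delta$, and let $p_x$ be the spin-up wave packet with Fourier transform $p$, translated to $x$. Then $\|p_x\|\le C$ and $p^2\le CK/\delta^2$, so

$$\langle\|X^*p_x\|^2\rangle_x\le C\delta^{-2}\|K^{1/2}X\|_2^2.\tag{B7}$$

Write $\mathcal O$ for any periodic function with mean square at most $CD/\delta^2$.

By Lemma 3,

$$A^*p_x=\delta^{-1}\sum_i\bar\psi_i\,(\phi_ih)_x+A'^*p_x,$$

and the last term has norm $\mathcal O$. Replace the function $\bar\psi_i$ by its value at $x$. By Plancherel's theorem, the mean square error is at most

$$\frac C{\delta^2}\sum_{i,q}|\hat\psi_i(q)|^2\,\|(\phi_ih)(\cdot+q)-\phi_ih\|^2\le\frac C{\delta^2}\sum_q\min\Big(1,\frac{q^2}{\delta^2}\Big)|\hat\psi(q)|^2\le\frac{CD}{\delta^2}.$$

Consequently,

$$\|A^*p_x\|=N_\zeta(\psi(x))/\delta+\mathcal O.\tag{B8}$$

The left side is bounded, because $\|A\|\le\frac12$. Hence $|\psi|\le C_1\delta+\delta\,\mathcal O$ for some constant $C_1$.

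Let $\tilde\psi$ be the radial retraction of $\psi$ onto the ball of radius $C_1\delta$. Then $\langle|\psi-\tilde\psi|^2\rangle_x\le CD$. Since $G(\phi_i)\le C\ell$, this proves the first bound of the lemma.

Equation (B8) also holds with $\tilde\psi$. Both main terms are now bounded, so it can be squared:

$$\|A^*p_x\|^2=N_\zeta(\tilde\psi(x))^2/\delta^2+\mathcal O.$$

On the other hand, take the expectation of Eq. (B6) in $p_x$. The terms containing $Q$ or $R-R_0$ are bounded by $C(\|Qp_x\|+\|(R-R_0)p_x\|)$. This is $\mathcal O$ by Eq. (B7) and Lemma 2. Thus, with $\psi^0=(\Delta_s,i\Delta_d)/2$,

$$\|A^*p_x\|^2=N_\zeta(\psi^0)^2/\delta^2+\mathcal O.$$

Comparing the two expressions for the three choices of $\zeta$, we find

$$M_{ij}:=\operatorname{Re}\big(\tilde\psi_i\overline{\tilde\psi_j}-\psi_i^0\overline{\psi_j^0}\big)=\delta^2\mathcal O.$$

With $\Omega=\operatorname{Im}(\tilde\psi_s\overline{\tilde\psi_d})$, the operator in the lemma is

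$$W=\sum_{ij}\phi_iM_{ij}\phi_j+i(\phi_s\Omega\phi_d-\phi_d\Omega\phi_s).$$

Hence $|W_q(k)|\le C(|\hat M(q)|+|q||\hat\Omega(q)|)$. We have just shown that $\sum_q|\hat M(q)|^2\le C\delta^2D$. The retraction is Lipschitz, so nearest-neighbor differences of $\Omega$ are bounded by $C\delta$ times those of $\psi$. Therefore

$$\sum_qq^2|\hat\Omega(q)|^2\le C\delta^2\sum_qq^2|\hat\psi(q)|^2\le C\delta^2D.$$

Q.E.D.

### Proof of Lemma 5

Divide the Brillouin zone into the central shell $|\xi|\le\ell\delta$ and the outer shells

$$S=\{u_S<\pm\xi\le2u_S\},\qquad u_S=2^j\ell\delta,\quad j\ge0.$$

There are at most $C\ell$ of them. Let $P_S$ be the projection on a shell, and put $Q_S=P_SQP_S$.

*Step 1: matrix elements between different shells.* Let $\Omega_q$ be the set of $k$ for which $k\pm q/2$ lie in different shells. It is empty for $q=0$. Divide it according to the dyadic size $u$ of $\max(|\xi_+|,|\xi_-|)$.

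- For $u\le C|q|$, Eq. (A2) bounds the contribution to $\int1/K_q$ by $C(u/|q|)^{1/n}$.
- For $C|q|<u\le c$, the value $\xi_+$ lies within $C|q|$ of one of boundedly many shell edges. The contribution is at most $C|q|/u$.
- The region $u>c$ contributes $O(1)$.

Thus $\int_{\Omega_q}1/K_q\le C$. Since $Q$ is self-adjoint, $\sum_q\int K_q|Q_q|^2=\|K^{1/2}Q\|_2^2$. By Eq. (3), the part of $Q$ between different shells has squared local norm at most $CD$.

By Eqs. (3) and (A1), the central shell contributes at most $C(\log\ell)D$.

*Step 2: elementary bounds on outer shells.* Fix $|r|\le1$ and put $d_S(x)=|Q_S(x+r,x)|$. The Pauli bound $\|Q\|\le1$ and Eq. (3) give, respectively,

$$d_S\le C|S|\le Cu_S,\qquad\sum_S\langle d_S^2\rangle_x\le CD.\tag{B9}$$

It remains to show that very different shells are almost orthogonal.

*Step 3: each outer block is definite up to a small error.* We claim that $\pm Q_S=Z_S+Z'_S$, with the sign of $\xi$ on $S$, where

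$$Z_S\ge0,\qquad\sum_Su_S\,\tau(Z_S)\le C\ell D,\qquad\|Z_S'\|_{\rm loc}\le C\frac{\delta}{u_S}\sqrt{\ell D}.\tag{B10}$$

Put $A''=A-\tilde A$ and $y_S=e^{-u_S/2T}$, with $y_S=0$ at $T=0$. Define

$$Z_S=P_S\big[Q^2+(R-y_S)_++A''A''^*\big]P_S.$$

On $S$ we have $K\ge u_S$ and $\sqrt{R_0}\le y_S$. The trace bound in Eq. (B10) follows from the definition of $D$, Eq. (B2) and Lemma 4. At $T=0$, use $\beta=KX$ in place of Eq. (B2).

On $S$, either $\gamma_0$ or $1-\gamma_0$ is at most $C\delta/u_S$. Sandwiching Eq. (B6) between projections $P_S$ shows that $Z'_S$ is the sum of four terms:

1. A term with $\|\cdot\|_2\le C(\delta/u_S)\|Q_S\|_2$, from the left side of Eq. (B6).
2. $P_S(\tilde AA''^*+A''\tilde A^*)P_S$, where $\|P_S\tilde A\|\le C\delta/u_S$.
3. $P_SK^{-1}WK^{-1}P_S$, for which Lemma 4 gives $\|\cdot\|_2^2\le C|S|u_S^{-4}\delta^2D$.
4. $P_S[\min(R,y_S)-R_0]P_S$, which vanishes at $T=0$.

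For the fourth term, $Y\le y_S$ and Eq. (B1) give

$$(\min(X,y_S)-Y)^2\le4y_S(\sqrt X-\sqrt Y)^2\le32y_S\beta/T.$$

Moreover, $u_Sy_S/T\le C(T/u_S)^2$ and $T\le\delta$. Each of the four terms therefore satisfies $u_S\|\cdot\|_2^2\le C(\delta/u_S)^2\ell D$. Equation (3) with unit weights completes the proof of Eq. (B10).

*Step 4: summation.* Expand $\langle(\sum_Sd_S)^2\rangle_x$. Each shell has at most $C\log\ell$ partners whose edges differ from its own by a factor of at most $\ell$. By Eq. (B9), these pairs contribute at most $C(\log\ell)D$.

The other pairs contribute $2\sum_S\langle\bar d_Sd_S\rangle_x$, where $\bar d_S=\sum_{u_{S'}<u_S/\ell}d_{S'}$. Equation (B9) gives

$$\bar d_S\le Cu_S/\ell,\qquad\langle\bar d_S^2\rangle_x\le C\ell D.$$

Positivity gives $\langle|Z_S(x+r,x)|\rangle_x\le\tau(Z_S)$. We pair $Z_S$ with the pointwise bound on $\bar d_S$, and $Z_S'$ with the mean-square bound:

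$$\sum_S\langle\bar d_Sd_S\rangle_x\le\frac C\ell\sum_Su_S\,\tau(Z_S)+C\sqrt{\ell D}\sum_S\|Z'_S\|_{\rm loc}\le CD.$$

The last step uses Eq. (B10) and $\sum_S\delta/u_S\le4/\ell$. Adding the contributions proves the lemma. Q.E.D.

## References

[1] A. B. Eriksson, T. Einarsson and S. Östlund, *Symmetries and mean-field phases of the extended Hubbard model*, arXiv:cond-mat/9411071.

[2] R. Micnas, J. Ranninger and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990).

[3] C. O'Donovan and J. P. Carbotte, arXiv:cond-mat/9502035; K. A. Musaelian, J. Betouras, A. V. Chubukov and R. Joynt, arXiv:cond-mat/9507085; M. A. Timirgazin, V. F. Gilmutdinov and A. K. Arzhnikov, arXiv:1804.09513.

[4] R. L. Frank, C. Hainzl, S. Naboko and R. Seiringer, J. Geom. Anal. **17**, 559 (2007).

[5] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[6] C. Hainzl and R. Seiringer, J. Math. Phys. **57**, 021101 (2016).

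[7] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, Ann. Henri Poincaré **19**, 1507 (2018).

[8] G. Bräunlich, C. Hainzl and R. Seiringer, Rev. Math. Phys. **26**, 1450012 (2014).

[9] R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).

[10] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[11] A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).
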